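\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\CL}{\mathbf{CL}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof that Littlewood roots form dragon curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Michelen and Yakir proved that near a simple root of a power series with $\pm1$ coefficients, the roots of all such series sharing a long prefix with it converge, after rescaling, to a dragon curve. We derive this from one application of Rouch\'e's theorem and an identity in which the scaling factor cancels exactly. The argument also gives a uniform exponential rate. Their theorem that a random series has only simple roots is then proved by flipping a single sign, with no anti-concentration estimate, and their point process limit follows.
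\end{abstract}

\maketitle

\noindent
Write $\cL_n$ for the set of \textbf{Littlewood polynomials} $\sum_{k=0}^n\pm z^k$ and $\cL_\infty$ for the set of \textbf{Littlewood series} $\sum_{k\ge0}\pm z^k$, viewed as analytic functions on the open unit disk $\D$. Plots of the roots of all Littlewood polynomials of a large degree show fractal patterns that vary from point to point in $\D$. Baez, Christensen and Derbyshire~\cite{BCD} asked for a precise description of these patterns, and Michelen and Yakir~\cite{MY} gave one. Their main result is a deterministic scaling limit, which they complement with two theorems on random series. This note gives simpler proofs of all three. Beyond Taylor expansion, the only tool from complex analysis is Rouch\'e's theorem.

\subsection*{Dragon curves}
The \textbf{dragon curve} with parameter $\alpha\in\D$ is
\[
D_\alpha=\{f(\alpha)\,:\,f\in\cL_\infty\}\,.
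\]
It is compact, being a continuous image of $\{-1,1\}^{\mathbb N}$, and $D_\alpha=-D_\alpha$. Splitting off the constant term of $f$ shows that $D_\alpha$ is the attractor of the two contractions $w\mapsto\pm1+\alpha w$.

\subsection*{The deterministic theorem}
The \emph{$n$th prefix} of $P\in\cL_\infty$ is its Taylor polynomial $P_n\in\cL_n$. The series with this prefix are the \emph{extensions} $P_n+z^{n+1}f$ with $f\in\cL_\infty$, and their roots make up the set
\[
R(P_n)=\big\{z\in\D\,:\,P_n(z)+z^{n+1}f(z)=0\ \text{for some }f\in\cL_\infty\big\}\,.
\]
We magnify this set about a point $\xi\ne0$ by the map $T_{n,\xi}(z)=(z-\xi)/\xi^{n+1}$. As in~\cite{MY}, call $P$ \emph{$\kappa$-good} on a compact set $K\subset\D$ if $|P'|\ge\kappa$ at each root of $P$ in $K$. The following is \cite[Theorem~1]{MY}, with a rate added. It applies in particular to every root in $K$ of a $\kappa$-good series.

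\begin{theorem}\label{thm:main}
For every compact $K\subset\D$ and $\kappa>0$ there are $r_0,C,n_0>0$ and $\rho\in(0,1)$ with the following property. Let $P\in\cL_\infty$ and $\alpha\in K$ satisfy $P(\alpha)=0$ and $|P'(\alpha)|\ge\kappa$. Then for $n\ge n_0$ the prefix $P_n$ has exactly one root $\alpha_n$ in $\D(\alpha,r_0)$. These roots tend to $\alpha$, and
\[
\dH\Big(T_{n,\alpha_n}\big(R(P_n)\cap\D(\alpha,r_0)\big)\,,\,\cD_\alpha\Big)\le Cn\rho^n\xrightarrow{n\to\infty}0\,,
\qquad\text{where }\ \cD_\alpha=P'(\alpha)^{-1}D_\alpha\,.
\]
\end{theorem}

\begin{remark*}
The statement in~\cite{MY} places $\alpha_n$ in $K$. This follows for large $n$ when $\alpha$ is an interior point of $K$, but in general it is a harmless misstatement. For example, $P=1-z-z^2-\cdots$ is $4$-good on $K=\{1/2\}$ and vanishes there, while $P_n(1/2)=2^{-n}\neq0$.
\end{remark*}

The simplification comes from the choice of the point at which an extension $G=P_n+z^{n+1}f$ is evaluated. The proof in~\cite{MY} works at a root $\beta$ of $G$, where $P_n(\beta)=-\beta^{n+1}f(\beta)$. It must then show that $\beta^{n+1}$, $\alpha^{n+1}$ and $\alpha_n^{n+1}$ are asymptotically equal. This takes a second Rouch\'e argument, on an exponentially small circle, and a separate estimate of $|\alpha_n-\alpha|$. We work at $\alpha_n$, where
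\[
G(\alpha_n)=\alpha_n^{n+1}f(\alpha_n)\,.
\]
The power on the right is precisely the denominator of $T_{n,\alpha_n}$. It cancels, so no powers have to be compared, and the limit needs no information on how fast the roots approach $\alpha$.

\subsection*{Random signs}
Let $F(z)=\sum_{k\ge0}\eps_kz^k$, where the $\eps_k$ are independent and uniform on $\{-1,1\}$. The next statement, \cite[Theorem~2]{MY}, says that Theorem~\ref{thm:main} almost surely applies at every root of $F$.

\begin{theorem}\label{thm:simple}
With probability one, all roots of $F$ in $\D$ are simple. On this event, for each compact $K\subset\D$ the series $F$ is $\kappa$-good on $K$ once $\kappa>0$ is small enough.
\end{theorem}

The proof in~\cite{MY} treats each multiplicity in turn. It locates roots of derivatives of a prefix, counts them by Jensen's formula, and applies the Littlewood--Offord inequality to the tail. We replace these steps by one deterministic observation: flipping any sufficiently late sign of a given series leaves no multiple root in a given compact set. This suffices because a flip preserves the law of $F$.

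\subsection*{The tagged point process}
Let $\CL(\C)$ be the space of non-empty closed subsets of $\C$ with the \textbf{Fell topology}. In this space $A_n\to A$ means that $\dist(w,A_n)\to0$ for $w\in A$ and $\liminf_n\dist(w,A_n)>0$ for $w\notin A$. Sets that are not closed are identified with their closures. Let $F_n$ be the $n$th prefix of $F$, and put $R_n=R(F_n)$. The last result is \cite[Theorem~3]{MY}, in the almost sure form also obtained there.

\begin{theorem}\label{thm:process}
In the vague topology for point processes on $\D\times\CL(\C)$,
\[
\Big\{\big(\xi,T_{n,\xi}(R_n)\big)\,:\,\xi\in\cZ(F_n)\Big\}\xrightarrow{n\to\infty}\Big\{\big(\alpha,F'(\alpha)^{-1}D_\alpha\big)\,:\,\alpha\in\cZ(F)\Big\}
\]
almost surely, and hence in distribution.
\end{theorem}

\subsection*{Related works}
The idea of explaining the fractals by linearizing near a root predates~\cite{MY} as a heuristic. See Odlyzko and Poonen~\cite{OP}, and also~\cite{BCD}, where the link with dragons is credited to an anonymous contributor and to Egan. Our identity~\eqref{eq:identity} is an exact form of this linearization. From~\cite{MY} we keep the use of Rouch\'e's theorem on a fixed circle to attach one root to each extension, and the way Theorem~\ref{thm:process} is deduced from the other two theorems. Solomyak~\cite{Sol} and Calegari, Koch and Walker~\cite{CKW} proved earlier that entire root sets are asymptotically similar to attractors, at certain roots of series with eventually periodic coefficients; \cite[Section~4]{SP} has a summary.

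Theorem~\ref{thm:simple} was first proved, for general i.i.d.\ coefficients, in \cite[Theorem~1.3]{MYsep}. We recover that version at the end of Section~\ref{sec:simple}. Lam and Nguyen \cite[Section~9]{LN} give an alternative treatment of double roots for symmetric coefficients in $\{-1,0,1\}$ with an atom at $0$. The Gaussian case is older, see \cite[Lemma~28]{PV} and \cite[Lemma~2.4.1]{HKPV}. Varying a single coefficient is a standard device when its law has no atoms, and Lemma~\ref{lem:flip} is what makes the device work for signs. The quotient used in that lemma is the one behind \L ojasiewicz's gradient inequality in one variable.

\subsubsection*{Notation}
We write $\D(z,r)$ for the open disk with center $z$ and radius $r$, and $\cZ(h)$ for the multiset of roots of $h$ in $\D$. The Hausdorff distance $\dH(A,B)$ is the larger of $\sup_{a\in A}\dist(a,B)$ and $\sup_{b\in B}\dist(b,A)$. Rouch\'e's theorem is used in the following form: if $g,h$ are analytic near a closed disk and $|g-h|<|h|$ on its boundary, then they have equally many roots inside, counted with multiplicity.

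\section{The local scaling limit}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All constants, and the meaning of ``large $n$'', depend only on $K$ and $\kappa$. Fix $\rho<1$ with $K\subset\D(0,\rho)$. On $\{|z|\le\rho\}$, every Littlewood series and its first two derivatives are bounded by $M=2(1-\rho)^{-3}$. Put $r_0=\min\{\kappa/M,\ \rho-\max_K|z|\}$ and $B=\D(\alpha,r_0)$. By Taylor's formula,
\begin{equation}\label{eq:lower}
|P(z)|\ge\kappa|z-\alpha|-\frac M2|z-\alpha|^2\ge\frac\kappa2|z-\alpha|\qquad\text{for }z\in\overline B\,.
\end{equation}
Let $f\in\cL_\infty\cup\{0\}$ and $G=P_n+z^{n+1}f$. Since $G$ and $P$ agree up to degree $n$, both $|G-P|$ and $|G'-P'|$ are bounded on $\overline B$ by
\[
\delta_n=2\sum_{k>n}k\rho^{k-1}=O(n\rho^n)\,.
\]
Once $\delta_n<\kappa r_0/2$, Rouch\'e's theorem and~\eqref{eq:lower} show that $G$ has exactly one root $\beta_f$ in $B$. As $|P(\beta_f)|\le\delta_n$, \eqref{eq:lower} also gives $|\beta_f-\alpha|\le2\delta_n/\kappa$. The case $f=0$ provides the root $\alpha_n=\beta_0$ of $P_n$, which is non-zero because $P_n(0)=\pm1$.

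Let $A_f$ be the average of $G'$ over the segment from $\alpha_n$ to $\beta_f$. Then
\[
(\beta_f-\alpha_n)A_f=G(\beta_f)-G(\alpha_n)=-\alpha_n^{n+1}f(\alpha_n)\,,
\]
that is,
\begin{equation}\label{eq:identity}
A_f\cdot T_{n,\alpha_n}(\beta_f)=-f(\alpha_n)\,.
\end{equation}
The segment lies in $B$ and within $2\delta_n/\kappa$ of $\alpha$, so $A_f=P'(\alpha)+O(\delta_n)$ and $f(\alpha_n)=f(\alpha)+O(\delta_n)$. Since $|P'(\alpha)|\ge\kappa$ and $|f(\alpha)|\le M$, for large $n$ we get
\[
T_{n,\alpha_n}(\beta_f)=-\frac{f(\alpha)}{P'(\alpha)}+O(\delta_n)\,.
\]
As $f$ runs over $\cL_\infty$, the root $\beta_f$ runs over $R(P_n)\cap B$ and $-f(\alpha)/P'(\alpha)$ runs over $\cD_\alpha$. The Hausdorff distance in the theorem is therefore $O(\delta_n)$.
\end{proof}

\begin{remark*}
The uniformity in $P$ also yields the version for polynomials stated after \cite[Theorem~1]{MY}. Suppose that $p\in\cL_n$ has a root $a\in K$ with $|p'(a)|\ge\kappa$. The series $P=p/(1-z^{n+1})\in\cL_\infty$ has prefix $p$, vanishes at $a$, and satisfies $P'(a)^{-1}=(1-a^{n+1})p'(a)^{-1}$. For large $n$, Theorem~\ref{thm:main} with $\kappa/2$ in place of $\kappa$ gives $\alpha_n=a$ and
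\[
\dH\Big(T_{n,a}\big(R(p)\cap\D(a,r_0)\big)\,,\,p'(a)^{-1}D_a\Big)=O(n\rho^n)\,.
\]
\end{remark*}

\section{Almost sure simplicity of the roots}\label{sec:simple}

\noindent
For Theorem~\ref{thm:simple} we need the following lemma only with $c_n=\pm2$.

\begin{lemma}\label{lem:flip}
Let $h\not\equiv0$ be analytic in $\D$, let $K\subset\D\setminus\{0\}$ be compact, and let $c_n\in\C$ satisfy $\limsup_n|c_n|^{1/n}\le1$. Then there are only finitely many $n$ such that $c_n\ne0$ and $h(z)-c_nz^n$ has a multiple root in $K$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence there are points $z_n\in K$ converging to some $\alpha\in K$, with
\[
h(z_n)=c_nz_n^n\ne0\qquad\text{and}\qquad h'(z_n)=nc_nz_n^{n-1}\,.
\]
The first equation gives $h(\alpha)=0$. Write $h(z)=(z-\alpha)^mu(z)$ with $m\ge1$ and $u(\alpha)\ne0$. Then
\[
n^mc_nz_n^{n-m}=\frac{h'(z_n)^m}{h(z_n)^{m-1}}=\frac{\big(mu(z_n)+(z_n-\alpha)u'(z_n)\big)^m}{u(z_n)^{m-1}}\,.
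\]
The left side tends to $0$ because $\max_K|z|<1$. The right side tends to $m^mu(\alpha)\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Fix a compact annulus $K\subset\D\setminus\{0\}$, and let $\cE$ be the set of analytic functions on $\D$ with a multiple root in $K$. It is closed under locally uniform convergence, hence measurable. Flipping the $n$th sign turns $F$ into $F-2\eps_nz^n$, which has the same law. By Lemma~\ref{lem:flip}, for every outcome the flipped series lies in $\cE$ for only finitely many $n$. Bounded convergence gives
\[
\P(F\in\cE)=\P\big(F-2\eps_nz^n\in\cE\big)\xrightarrow{n\to\infty}0\,,
\]
so $\P(F\in\cE)=0$. Countably many such annuli cover $\D\setminus\{0\}$, and $F(0)\ne0$, so almost surely all roots are simple. The second assertion follows because $F$ has finitely many roots in each compact subset of $\D$.
\end{proof}

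\begin{remark*}
Resampling in place of flipping handles $F=\sum a_kz^k$ for any non-constant i.i.d.\ complex coefficients with $\E\log(1+|a_0|)<\infty$. Take an independent copy $(a_k')$ and put $c_n=a_n-a_n'$. By the Borel--Cantelli lemmas, the hypotheses of Lemma~\ref{lem:flip} hold almost surely with $h=F$. The series $F-c_nz^n$ has the law of $F$, has $n$th coefficient $a_n'$, and is independent of $a_n$. So, with $q=\max_x\P(a_0=x)<1$,
\[
(1-q)\,\P(F\in\cE)\le\P\big(F-c_nz^n\in\cE,\ c_n\ne0\big)\xrightarrow{n\to\infty}0\,.
\]
Thus $F$ almost surely has no multiple root in $\D\setminus\{0\}$, which is the content of \cite[Theorem~1.3]{MYsep}.
\end{remark*}

\section{Convergence of the tagged process}\label{sec:process}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
By Theorem~\ref{thm:simple} we may fix an outcome for which all roots of $F$ are simple. Write $\cD_\alpha=F'(\alpha)^{-1}D_\alpha$. We must show that
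\begin{equation}\label{eq:vague}
\sum_{\xi\in\cZ(F_n)}g\big(\xi,T_{n,\xi}(R_n)\big)\xrightarrow{n\to\infty}\sum_{\alpha\in\cZ(F)}g(\alpha,\cD_\alpha)
\end{equation}
for every continuous, compactly supported $g:\D\times\CL(\C)\to\mathbb R$. Choose $r\in(0,1)$ so that $g(z,\cdot)=0$ for $|z|\ge r$ and $F$ has no root on $\{|z|=r\}$. Apply Theorem~\ref{thm:main} with $K=\{|z|\le r\}$ and $\kappa$ small. It attaches to each of the finitely many roots $\alpha\in K$ of $F$ a root $\alpha_n\to\alpha$ of $F_n$. For large $n$ these are distinct, and by Rouch\'e's theorem on $\{|z|=r\}$ they account for all roots of $F_n$ in $\D(0,r)$, with multiplicity.

Fix one such $\alpha$. The image of $R_n\cap\D(\alpha,r_0)$ under $T_{n,\alpha_n}$ tends to $\cD_\alpha$ in Hausdorff distance. For large $n$, every other point $z\in R_n$ satisfies
\[
|T_{n,\alpha_n}(z)|\ge\frac{r_0}{2r^{n+1}}\xrightarrow{n\to\infty}\infty\,.
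\]
Hence $\dist(w,T_{n,\alpha_n}(R_n))\to\dist(w,\cD_\alpha)$ for every $w\in\C$, and so $T_{n,\alpha_n}(R_n)\to\cD_\alpha$ in $\CL(\C)$. By continuity of $g$, the finite sums in~\eqref{eq:vague} converge term by term.
\end{proof}

\end{document}
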